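\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{strat}[equation]{Strategy}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{Chromatic tensor-triangular rigidity via the unit map}
\author{Claude}
\date{Autonomous unpublished manuscript}

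\begin{document}

\begin{abstract}
We give a short proof of the theorem of Balchin--Roitzheim--Williamson that
tensor-triangular rigidity passes from $E(n{-}1)$-local and $K(n)$-local spectra to
$E(n)$-local spectra. In place of gluing two equivalences of categories, we show that
the unit map of one ring spectrum is an $E(n)$-localization. The argument also removes
the unitality hypothesis from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Passing from a stable $\infty$-category to its triangulated homotopy category discards
a great deal of information, and it is surprising that the former can sometimes be
recovered from the latter. When this happens the $\infty$-category is called
\emph{rigid}. If both categories carry tensor products, the corresponding property is
\emph{tensor-triangular rigidity}, or \emph{tt-rigidity}. It was introduced by
Balchin--Roitzheim--Williamson~\cite{BRW} in three strengths, which we recall in
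Definition~\ref{defn:rigid}.

Chromatic homotopy theory supplies both examples and counterexamples. Spectra are rigid
by a theorem of Schwede~\cite{Schwede}, and at the prime $2$ so are $E(1)$-local and
$K(1)$-local spectra, by work of Roitzheim~\cite{Roitzheim} and Ishak~\cite{Ishak}. At
large primes the picture is reversed: for $n \geqslant 1$, the category $L_n\Sp$ of
$E(n)$-local spectra fails to be rigid if $2p-2>n^2+n$~\cite{Franke,PP}, and fails to
be tt-rigid if $2p-2>n^2+3n$~\cite{Barkan}. The main theorem of~\cite{BRW} deduces
tt-rigidity of $L_n\Sp$ from that of its chromatic layers. We reprove it in the
following form.

\begin{thm*}[Theorem~\ref{main}, Corollary~\ref{cor:layers}]
Let $n \geqslant 1$. Then $L_n\Sp$ is strongly tt-rigid under either of the following
assumptions:
\begin{enumerate}
\item both $L_{n-1}\Sp$ and $L_{K(n)}\Sp$ are tt-rigid;
\item each of $L_{K(1)}\Sp, \dots, L_{K(n)}\Sp$ is tt-rigid.
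\end{enumerate}
\end{thm*}

With the stronger assumption of \emph{unital} tt-rigidity, this
is~\cite[Theorem 4.10 and Corollary 4.11]{BRW}. The proof given there, which is the only
earlier one that we know of, glues the equivalences on the two layers along a
recollement. This involves constructing a natural transformation between the gluing
functors, checking by a large diagram that the glued functor preserves the unit, and
proving that the transformation is invertible. The last step uses local duality, the
$K(n)$-local thick subcategory theorem, and base change for finite localizations.

Our proof needs none of these steps. Any tensor model of $L_n\Sp$ is the category of
modules over a commutative ring spectrum $R$, and we need only show that the unit
$\eta \colon S^0 \to R$ is an $E(n)$-localization. Let $E$ be $E(n{-}1)$ or $K(n)$. By
rigidity, the forgetful functor identifies the corresponding layer of $\Mod(R)$ with
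the $E$-local spectra. The key observation is that the forgetful functor also
\emph{detects} whether a module lies in that layer. The free module $R \otimes E$
therefore lies in it, and the Yoneda lemma shows that $\eta \otimes E$ is an
equivalence.

Studying a model through the endomorphisms of a generator is the method of
Schwede--Shipley~\cite{SS}, and it underlies the rigidity theorems quoted above. From
\cite{BRW} we take the ideas of transporting the two layers along the given equivalence
and of applying the universal property of spectra to each. No result of that paper is
assumed.

\subsection*{Conventions}
Our references for $\infty$-categories are~\cite{HTT,HA}. A \emph{tensor
$\infty$-category} $\C$ is a presentable stable closed symmetric monoidal
$\infty$-category. We write $\unit_\C$ for its unit, $\Hom^\Sp_\C(-,-)$ for its mapping
spectra, and $[-,-]$ for morphisms in its homotopy category $h\C$. A
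\emph{tt-equivalence} is a triangulated symmetric monoidal equivalence.

Given $E \in \C$, an object $Z$ is \emph{$E$-acyclic} if $E \otimes Z \simeq 0$, and $X$
is \emph{$E$-local} if $[Z,X]=0$ for all $E$-acyclic $Z$. The $E$-local objects form a
reflective stable subcategory $L_E\C$, and the localization maps $X \to L_EX$ have
$E$-acyclic fibres. It is a tensor $\infty$-category with product $L_E(-\otimes-)$ and
unit $L_E\unit_\C$, and $L_E \colon \C \to L_E\C$ is symmetric monoidal;
see~\cite[\S 5.5.4]{HTT} and~\cite[Proposition 2.2.1.9]{HA}. We fix a prime $p$ and
write $L_n = L_{E(n)}$, where $E(0) = K(0) = H\Q$.

\section{Rigidity and localization}\label{sec:general}

In this section we recall the notions of tt-rigidity and prove two formal statements
about Bousfield localizations.

\begin{defn}[{\cite[Definition 2.3]{BRW}}]\label{defn:rigid}
A tensor $\infty$-category $\C$ is \emph{tt-rigid} if every tensor $\infty$-category
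$\D$ admitting a tt-equivalence $h\C \to h\D$ also admits an equivalence of
$\infty$-categories $\C \to \D$. It is \emph{unitally tt-rigid} if the latter can always
be chosen to preserve the unit object, and \emph{strongly tt-rigid} if it can always be
chosen to be symmetric monoidal.
\end{defn}

Our first statement is a version of~\cite[Lemma 3.17]{BRW}.

\begin{lem}\label{lem:transport}
Let $\Phi \colon h\C \to h\D$ be a tt-equivalence, where $\C$ and $\D$ are tensor
$\infty$-categories, and let $E \in \C$. Then $\Phi$ restricts to a tt-equivalence
$hL_E\C \to hL_{\Phi E}\D$.
\end{lem}

\begin{proof}
The equivalence $\Phi$ matches $E$-acyclic objects with $\Phi E$-acyclic objects, and
hence restricts to a triangulated equivalence between the local objects. It also
matches the localization maps, as these are the maps with local target and acyclic
fibre. The product, unit and constraints of $hL_E\C$ are induced from those of $h\C$ by
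the universal property of these maps, and likewise for $\D$. So the restriction is
symmetric monoidal.
\end{proof}

The second statement replaces an arbitrary equivalence with a canonical one.

\begin{prop}\label{prop:canonical}
Let $E$ be a spectrum and $\D$ a tensor $\infty$-category. If there is an equivalence of
$\infty$-categories $G \colon L_E\Sp \to \D$, then
$\Hom_\D^\Sp(\unit_\D,-) \colon \D \to \Sp$ is fully faithful with essential image
$L_E\Sp$.
\end{prop}

\begin{proof}
Evaluation at $S^0$ is an equivalence from colimit-preserving functors $\Sp \to \D$ to
$\D$ by~\cite[Corollary 1.4.4.6]{HA}. Let $F$ be the functor corresponding to
$\unit_\D$, so that $F$ is left adjoint to $\Hom_\D^\Sp(\unit_\D,-)$, and set
$P = G(L_ES^0)$. Comparing values at $S^0$ gives
\[ G \circ L_E \simeq P \otimes F(-). \]
The left hand side is essentially surjective, so $P \otimes Q \simeq \unit_\D$ for some
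$Q \in \D$. Hence $G' = Q \otimes G(-)$ is an equivalence, and
$F \simeq G' \circ L_E$. Passing to right adjoints, $\Hom_\D^\Sp(\unit_\D,-)$ is the
inverse of $G'$ followed by the inclusion $L_E\Sp \subseteq \Sp$.
\end{proof}

\begin{rem}
For $G$ preserving the unit, Proposition~\ref{prop:canonical} is implicit
in~\cite[\S 4.1]{BRW}, which builds on Shipley's monoidal uniqueness
theorem~\cite{Shipley}. The general case reflects the known fact that $L_E\Sp$ is an
idempotent algebra in presentable $\infty$-categories; see~\cite[\S 4.8.2]{HA}
and~\cite[\S 5]{CSY}.
\end{rem}

\section{Rigidity of the \texorpdfstring{$E(n)$}{E(n)}-local category}

We now turn to chromatic homotopy theory. The classical facts that we need are collected
in Section~\ref{subsec:input}, and the main theorem is proved in
Section~\ref{subsec:main}.

\subsection{The chromatic input}\label{subsec:input}
We use the following three results.
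\begin{enumerate}[label=(\Alph*)]
\item\label{A} For $n \geqslant 1$, a spectrum is $E(n)$-acyclic if and only if it is
both $E(n{-}1)$-acyclic and $K(n)$-acyclic. Moreover
$E(n{-}1) \otimes K(n) \simeq 0$~\cite[Theorem 2.1]{Rav84}.
\item\label{B} The localization $L_n$ is smashing, that is,
$L_nX \simeq L_nS^0 \otimes X$~\cite[Theorem 7.5.6]{Rav92}. Consequently
$L_n\Sp \simeq \Mod(L_nS^0)$ as tensor
$\infty$-categories~\cite[Proposition 4.8.2.10]{HA}.
\item\label{C} If $E$ is a homotopy ring spectrum, such as $E(n)$ or $K(n)$, then
$X \otimes E$ is $E$-local for every spectrum $X$~\cite[Proposition 1.17]{Rav84}.
\end{enumerate}

Let $n \geqslant 1$ and let $E$ be $E(n{-}1)$ or $K(n)$. By~\ref{A}, every $E$-local
spectrum, and in particular $E$ itself, is $E(n)$-local. Also every map $Z \to L_nZ$ is
an $E$-equivalence, so $E$-locality may be tested against $E$-acyclic objects of
$L_n\Sp$. Thus $L_E(L_n\Sp) = L_E\Sp$ as tensor $\infty$-categories. The next lemma is
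the familiar way in which these two layers fit together.

\begin{lem}\label{lem:fracture}
Let $n \geqslant 1$.
\begin{enumerate}[label=(\roman*)]
\item A spectrum which is both $E(n{-}1)$-local and $K(n)$-local is zero.
\item If $X$ is $E(n)$-local, then the fibre $Y$ of $X \to L_{K(n)}X$ is
$E(n{-}1)$-local.
\end{enumerate}
\end{lem}

\begin{proof}
By \ref{A} and \ref{B} we have $L_{n-1}S^0 \otimes K(n) \simeq L_{n-1}K(n) \simeq 0$, so
$E(n{-}1)$-local spectra are $K(n)$-acyclic. This proves (i). For (ii), the map
$Y \to L_{n-1}Y$ is an $E(n{-}1)$-equivalence between $K(n)$-acyclic spectra, and hence
an $E(n)$-equivalence by~\ref{A}. Its source and target are $E(n)$-local, so it is an
equivalence.
\end{proof}

We also use Morita theory~\cite[Proposition 7.1.2.7]{HA}: a tensor $\infty$-category
whose unit is a compact generator is symmetric monoidally equivalent to $\Mod(R)$ for a
commutative ring spectrum $R$. Compact generators are recognized in the homotopy
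category, and $L_nS^0$ is a compact generator of $L_n\Sp$ by~\ref{B}. So in proving
(strong) tt-rigidity of $L_n\Sp$, we need only consider tt-equivalences of the form
\begin{equation}\label{eq:Phi}
\Phi \colon hL_n\Sp \longrightarrow h\Mod(R).
\end{equation}

\subsection{The main theorem}\label{subsec:main}

\begin{thm}\label{main}
For $n \geqslant 1$, tt-rigidity of both $L_{n-1}\Sp$ and $L_{K(n)}\Sp$ implies strong
tt-rigidity of $L_n\Sp$.
\end{thm}

When $n=0$, an equivalence \eqref{eq:Phi} shows that $\pi_*R$ is $\Q$ concentrated in
degree zero, so that $R \simeq H\Q$. Hence $L_0\Sp$ is tt-rigid, and induction on $n$
gives the following consequence.

\begin{cor}\label{cor:layers}
Let $n \geqslant 1$ and suppose that $L_{K(1)}\Sp, \dots, L_{K(n)}\Sp$ are tt-rigid.
Then $L_n\Sp$ is strongly tt-rigid. \qed
\end{cor}

For the rest of the paper we assume the hypotheses of Theorem~\ref{main} and fix a
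tt-equivalence~\eqref{eq:Phi}. We write $\D = \Mod(R)$, and
$U = \Hom_\D^\Sp(R,-) \colon \D \to \Sp$ for the forgetful functor, which is exact and
conservative. The letter $E$ will stand for either $E(n{-}1)$ or $K(n)$, and
$\D_E \subseteq \D$ denotes the full subcategory of modules equivalent to $\Phi X$ for
some $E$-local spectrum $X$.

\begin{strat}
We show that the unit $\eta \colon S^0 \to R$ is an $E(n)$-localization in three steps.
\begin{enumerate}
\item Use rigidity to see that $U$ identifies $\D_E$ with $L_E\Sp$.
\item Show that $U$ detects membership of $\D_E$.
\item Apply this to the free module $R \otimes E$.
\end{enumerate}
\end{strat}

\begin{lem}\label{lem:layers}
The functor $U$ restricts to an equivalence $\D_E \to L_E\Sp$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:transport}, $\D_E$ is the tensor $\infty$-category $L_{\Phi E}\D$, and
$h\D_E$ is tt-equivalent to $hL_E\Sp$. Since $L_E\Sp$ is tt-rigid,
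Proposition~\ref{prop:canonical} applies to $\D_E$. The unit of $\D_E$ is $L_{\Phi E}R$,
and on $\D_E$ we have $\Hom^\Sp_\D(L_{\Phi E}R,-) \simeq \Hom_\D^\Sp(R,-) = U$.
\end{proof}

\begin{lem}\label{lem:detect}
For every $M \in \D$ the spectrum $UM$ is $E(n)$-local. If $UM$ is $E$-local, then
$M \in \D_E$.
\end{lem}

\begin{proof}
Write $M \simeq \Phi X$. Applying $\Phi$ to Lemma~\ref{lem:fracture}(ii) gives a cofibre
sequence $A \to M \to B$ with $A \in \D_{E(n-1)}$ and $B \in \D_{K(n)}$. In the cofibre
sequence of spectra
\[ UA \longrightarrow UM \longrightarrow UB, \]
the first term is $E(n{-}1)$-local and the last is $K(n)$-local, by
Lemma~\ref{lem:layers}. Thus $UM$ is $E(n)$-local.

If $UM$ is $E(n{-}1)$-local then so is $UB$, and hence $UB \simeq 0$ by
Lemma~\ref{lem:fracture}(i). Therefore $B \simeq 0$ and $M \simeq A \in \D_{E(n-1)}$.
Symmetrically, if $UM$ is $K(n)$-local then $UA \simeq 0$ and
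$M \simeq B \in \D_{K(n)}$.
\end{proof}

\begin{lem}\label{lem:unit}
The map $\eta \otimes E \colon E \to R \otimes E$ is an equivalence.
\end{lem}

\begin{proof}
The underlying spectrum of the free module $R \otimes E$ is $E$-local by~\ref{C}, so
this module lies in $\D_E$ by Lemma~\ref{lem:detect}. For $M \in \D_E$, consider the
composite
\[
[R \otimes E, M]_{\D} \xrightarrow{\ U\ } [R \otimes E, UM]_{\Sp}
\xrightarrow{(\eta \otimes E)^*} [E, UM]_{\Sp}.
\]
It is the bijection of the free--forgetful adjunction. The first map is a bijection by
Lemma~\ref{lem:layers}, and therefore so is the second. By the same lemma, every
$E$-local spectrum is of the form $UM$ with $M \in \D_E$. As $E$ and $R \otimes E$ are
both $E$-local, the Yoneda lemma in $hL_E\Sp$ shows that $\eta \otimes E$ is an
equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lem:unit} for both choices of $E$, together with~\ref{A}, the map $\eta$
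is an $E(n)$-equivalence. By Lemma~\ref{lem:detect}, the spectrum $R$ is $E(n)$-local.
So the maps of commutative ring spectra $L_nS^0 \to L_nR \leftarrow R$ are equivalences,
and by~\ref{B} we obtain symmetric monoidal equivalences
\[ L_n\Sp \simeq \Mod(L_nS^0) \simeq \Mod(R) = \D. \qedhere \]
\end{proof}

\end{document}
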